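\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\usepackage{cleveref}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\title{Convergence and divergence in the vev insertion approximation for electroweak baryogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The vev insertion approximation (VIA) combines an expansion in mass insertions with an expansion in derivatives of the bubble wall profile. We control both to all orders, for two mixing scalars with thermal widths $\Gamma_{L,R}$. The expansion in insertions converges below an explicit threshold, for every wall width and velocity. Its lowest order reduces to one-dimensional sums and integrals of elementary functions, without any derivative expansion. The Taylor series of this kernel has radius of convergence exactly $(\Gamma_L+\Gamma_R)\sqrt{(1-v_w)/(1+v_w)}$, independent of the masses. With all insertions resummed, and under a mild condition on $\Gamma_L/\Gamma_R$, we bound the remainder of the derivative expansion at every order. For a kink profile the expansion diverges however thick the wall is, but optimal truncation leaves an exponentially small error. For degenerate flavors and fixed wall width, the $1/\Gamma$ divergence of the VIA source is not removed but becomes a logarithm.}

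\begin{document}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Electroweak baryogenesis attributes the baryon asymmetry to CP-violating interactions between the plasma and the bubble walls of a first order phase transition; see \cite{review} for a review. Whether a model survives the bounds on electric dipole moments depends on the size of the source terms, so their theoretical error should be known.

The vev insertion approximation (VIA) \cite{Riotto95,Riotto97,Lee} involves two expansions. The first is in the off-diagonal mass $\delta m^2$. A comparison of its two lowest orders suggests the condition $|\delta m^2|\ll m\Gamma$, with $m$ the diagonal mass and $\Gamma$ the thermal width \cite{PV}. The second is in derivatives of $\delta m^2$. Postma \cite{Postma} traced the VIA source to the mass commutator in the Kadanoff-Baym (KB) equations, and estimated that this expansion needs a wall width $L_w\gg\max(\Gamma^{-1},m^{-1})$, rather than $L_w\gg v_w/\Gamma$ as in \cite{Riotto95,Riotto97}. It was argued there that a finite $L_w$ cuts off the $1/\Gamma$ divergence of the source for degenerate masses. Higher derivatives and thin walls were left as open problems.

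The status of the source has changed since. Kainulainen \cite{Kainulainen} identified the $1/\Gamma$ enhancement as a pinch singularity and argued that the VIA source is spurious. Postma, van de Vis and White \cite{PVW} showed that the collision term cancels the commutator at leading order in gradients, for any number of insertions. The KB equations with self-energies were solved to first order in gradients in \cite{Endo}. The closest work to ours is that of Ning \cite{Ning}, who resums the local mass matrix, as was done earlier in \cite{Carena}, and computes the commutator and collision terms through second order in gradients. The condition $L_w\Gamma\gg1$ is obtained there from a single derivative insertion. A different approach is to solve on-shell kinetic equations numerically \cite{Cirigliano,Li}. To our knowledge, the omitted terms have not been bounded in either expansion, and it has not been established whether either converges.

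We answer these questions for the scalar model and the self-energies of \cite{Postma,PVW,Ning}. The results are the following.
\begin{enumerate}
\item The expansion in insertions converges under the condition \cref{disc}, for any profile and wall velocity. Its coefficients also determine the source for larger mixing, up to the point where a mass eigenvalue turns tachyonic.
\item At second order in VIA the source is given for any wall width by \cref{S2,chi}. The nearest singularity of its kernel in wave number lies exactly at the scale $\kappa_*$ of \cref{kstar}.
\item With all insertions resummed, truncating the derivative expansion at order $n$ leaves an error of at most $C\,n!\,(\ell/L_w)^n$, with an explicit length $\ell$, see \cref{remainder}. The factorial is really there: for a kink the series diverges for every $L_w$, at second order in VIA and, after resummation, for almost every strength of the mixing.
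\item For degenerate flavors and fixed $L_w$ the second order source grows as $\ln(1/\Gamma)$, see \cref{log}.
\end{enumerate}
The extension to large mixing in the first item and the resummed statements in the third assume \cref{cond}. For equal widths this allows all wall velocities.

\Cref{s:model} defines the model. In \cref{s:KB} we solve the KB equations in operator form and bound the retarded propagator. The results above are derived in \cref{s:via}, and their scope is discussed in \cref{s:disc}. Two longer arguments are placed in the appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scalar toy model}
\label{s:model}

We take two complex scalars $\phi=(\phi_L\;\phi_R)^T$ with
\begin{equation}
{\cal L}=\partial_\mu\phi^\dagger\partial^\mu\phi-\phi^\dagger\big(M_D^2+\eps V(z)\big)\phi,\qquad
M_D^2=\begin{pmatrix}m_L^2&0\\0&m_R^2\end{pmatrix},\quad
V=\begin{pmatrix}0&g\\g^*&0\end{pmatrix}.
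\end{equation}
Here $g(z)\equiv\delta m^2(z)=|g|\e^{i\theta}$ is bounded together with all its derivatives, and $\bar g=\sup|g|$. The parameter $\eps$ counts insertions and equals one unless stated otherwise. The $m_i$ include the thermal masses.

We work in the wall frame, where the plasma has four-velocity $u=\gamma(1,0,0,v_w)$ with $0<v_w<1$. A mode $k=(E,k_\perp,k_z)$ has plasma frame energy $\omega=\gamma(E-v_wk_z)$, and we write $\vec k$ for its plasma frame momentum. As in \cite{PVW,Ning} the retarded self-energy of flavor $i$ has absorptive part $-2i\Gamma_i\omega$, and the Wightman self-energies obey the KMS relation at temperature $T$ and zero chemical potential. The unmixed inverse propagators are
\begin{equation}
D_i(k)=m_i^2-k^2-2i\Gamma_i\omega=\vec k^{\,2}+a_i(\omega)^2,\qquad
a_i(\omega)=\sqrt{(\Gamma_i-i\omega)^2+\Omega_i^2},
\label{Di}
\end{equation}
where $\Omega_i^2=m_i^2-\Gamma_i^2$ is the mass called $\bar m_{T,i}^2$ in \cite{Postma}. We label the flavors such that $0<\Gamma_L\le\Gamma_R$, and assume throughout that
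\begin{equation}
\Gamma_i<m_i,\qquad \bar\Gamma\equiv\Gamma_L+\Gamma_R<2\pi T .
\end{equation}

Two elementary properties will be needed. For real momenta
\begin{equation}
|D_i|^2=(\omega^2-\vec k^{\,2}-m_i^2+2\Gamma_i^2)^2+4\Gamma_i^2(\vec k^{\,2}+\Omega_i^2)\ge4\Gamma_i^2\Omega_i^2 .
\label{Dmin}
\end{equation}
Further, the principal root $a_i$ is analytic for $\Im\omega>-\Gamma_i$, where
\begin{equation}
\Re a_i(\omega)>\Gamma_i+\Im\omega .
\label{Rea}
\end{equation}
Indeed, $a_i$ and $\Gamma_i-i\omega$ have the same product of real and imaginary parts. If \cref{Rea} failed, we would have $\Re a_i^2\le\Re(\Gamma_i-i\omega)^2$, which contradicts $\Omega_i^2>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kadanoff-Baym equations}
\label{s:KB}

\subsection{Stationary solution and source term}

The wall conserves $p=(E,k_\perp)$. At fixed $p$ the Green functions are operators on square integrable flavor doublets $\psi(z)$, with $k_z=-i\partial_z$. Let $G$ be the retarded propagator and $F=\frac12(G^>+G^<)$ the symmetrized correlator. With $\Gamma={\rm diag}(\Gamma_L,\Gamma_R)$, the KB equations are $\D G=1$ and $\D F=NG^\dagger$, where
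\begin{equation}
\D=k_z^2+k_\perp^2-E^2+M_D^2+\eps V-2i\Gamma\omega,\qquad N=2\Gamma\omega\coth\frac{\omega}{2T}.
\end{equation}
When $\D$ is invertible the stationary solution takes the standard form \cite{Greiner}
\begin{equation}
G=\D^{-1},\qquad F=GNG^\dagger .
\label{sol}
\end{equation}

The kinetic equation for the left-handed current reads $\partial_zj_L^z=S-S_{\rm coll}$, with the mass commutator
\begin{equation}
S(z)=2\eps\,\Im\big[g\langle\phi_L^\dagger\phi_R\rangle\big]
=i\eps\lim_{\Lambda\to\infty}\int_{|k_\perp|<\Lambda}\frac{\dd^3p}{(2\pi)^3}\,\big[g^*F_{LR}-gF_{RL}\big](p;z,z).
\label{S}
\end{equation}
The regulator preserves the KMS relation and boosts along $z$. The function $S$ is the VIA source of \cite{Postma} and the mass-mixing source of \cite{Ning}, and it is the quantity we study.

The cancellation found in \cite{PVW,Ning} does not imply that $S$ vanishes. The current is zero in a constant background, so $\partial_zj_L^z$ starts at second order in gradients and integrates to zero across the wall. Since $S_{\rm coll}$ is the rate at which $\phi_L$ passes charge to the plasma, the integrated source
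\begin{equation}
\Sigma=\int\dd z\,S(z)
\end{equation}
is the net left-handed charge that the plasma receives per unit time and wall area.

\subsection{Bound on the retarded propagator}
\label{s:bound}

It is not obvious that $\D$ is invertible, because the damping term $\Gamma\omega$ has no definite sign in the wall frame. We can restore positivity by an energy dependent phase rotation. To obtain spatial decay at the same time we use exponential weights, following Combes and Thomas \cite{CT}.

Let $h(z)$ be real with $|h'|\le\kappa$, so that $\e^hk_z\e^{-h}=k_z+ih'$. Let $x=E/\sigma$, with a constant $\sigma>0$ to be chosen. We allow complex $\eps$ and abbreviate $M_x^2=M_D^2+(\Re\eps-x\,\Im\eps)V$. Then
\begin{align}
\Re\big[(1+ix)\langle\psi,\e^h\D\e^{-h}\psi\rangle\big]
={}&\|k_z\psi\|^2-2x\,\Re\langle(h'+\gamma v_w\Gamma)\psi,k_z\psi\rangle\nonumber\\
&+\big\langle\psi,\big[k_\perp^2-E^2+2\gamma xE\,\Gamma+M_x^2-h'^2-2\gamma v_wh'\Gamma\big]\psi\big\rangle .
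\end{align}
Completing the square in the first line, this is at least $\langle\psi,{\cal M}\psi\rangle$, with
\begin{align}
{\cal M}&=k_\perp^2+M_x^2-\kappa^2-2\gamma v_w\kappa\,\Gamma+x^2\,{\rm diag}(d_L^2,d_R^2),\nonumber\\
d_i^2&=2\gamma\sigma\Gamma_i-\sigma^2-(\gamma v_w\Gamma_i+\kappa)^2 .
\label{Mcal}
\end{align}
Suppose ${\cal M}(z)\ge{\cal M}_{\min}>0$ for all $z$. Then $\D$ and its adjoint are both bounded below in norm, so $\D$ is invertible, and
\begin{equation}
\|\e^hG\e^{-h}\|,\ \|\e^hG^\dagger\e^{-h}\|\le\frac{\sqrt{1+x^2}}{{\cal M}_{\min}} .
\label{Gbound}
\end{equation}
Unbounded $h$ are covered by truncating $h$ and taking the limit. Replacing $E$ by $E+i\eta$ with $\eta>0$ adds the positive terms $\eta^2+2\gamma\Gamma\eta+2xE\eta$ to ${\cal M}$. There are thus no growing modes, and the inverse is the retarded one.

For $\kappa=0$ we have $d_i^2=\Gamma_i^2-(\sigma-\gamma\Gamma_i)^2$. Both $d_i^2$ can be made positive, and the mass matrix is positive, if
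\begin{equation}
\gamma\,(\Gamma_R-\Gamma_L)<\Gamma_L+\Gamma_R,\qquad \bar g<m_Lm_R .
\label{cond}
\end{equation}
The first condition is mild: it allows $\Gamma_R/\Gamma_L<4$ at $v_w=0.8$.

Given \cref{cond}, let $m_0^2>0$ be the infimum over $z$ of the lowest eigenvalue of $M_D^2+V$. Choose $\sigma$ and $\kappa>0$ such that $d^2=\min_id_i^2$ and $\mu^2=m_0^2-\kappa^2-2\gamma v_w\kappa\Gamma_R$ are positive. For $\eps=1$ we have ${\cal M}_{\min}\ge\mu^2+d^2x^2$, and the norms in \cref{Gbound} are at most
\begin{equation}
K=\frac1{\mu^2}+\frac1{2\mu d}.
\label{K}
\end{equation}
For a common width $\Gamma$ and $m_0>\Gamma$ one can take
\begin{equation}
\sigma=\gamma\Gamma,\qquad\kappa=\frac{\Gamma}{2\gamma(1+v_w)},\qquad\text{which gives}\qquad
d^2\ge\frac{\Gamma^2}2,\quad\mu^2\ge m_0^2-\frac{\Gamma^2}2 .
\label{equal}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{VEV insertion approximation}
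\label{s:via}

\subsection{Convergence of the expansion in mass insertions}
\label{s:conv}

The redefinition $\phi_R\to-\phi_R$ shows that the source is even in $\eps$, so the VIA series is $S=\sum_{n\ge1}\eps^{2n}S_{(2n)}$. We continue it to complex $\eps$ through $F=G(\eps)NG(\eps^*)^\dagger$. There are two regions in which $G$ is bounded uniformly in $p$. In both, \cref{A:UV} shows that the momentum integral for $S-\eps^2S_{(2)}$ converges absolutely and locally uniformly in $\eps$, with a bound that depends on the profile only through $\bar g$. The term $S_{(2)}$ is shown to be finite in \cref{s:second}. Hence $S$ is analytic in both regions.

The first region is a disc. Let $G_0$ be the unmixed propagator. Since $V$ is off-diagonal, \cref{Dmin} gives $\|(G_0V)^2\|\le\bar g^2/g_c^2$, with $g_c$ defined below. The Dyson series therefore converges for $|\eps|\bar g<g_c$, and the VIA series converges if
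\begin{equation}
\sup_z|\delta m^2(z)|<g_c\equiv2\sqrt{\Gamma_L\Gamma_R\,\Omega_L\Omega_R}.
\label{disc}
\end{equation}
By Cauchy's inequality, $|S_{(2n)}(z)|\le C_r(\bar g/r)^{2n}$ for $n\ge2$ and any $r<g_c$. The constant $C_r$ is independent of $z$ and of the shape and width of the wall. This proves the criterion suggested in \cite{PV}, and \cref{cond} is not needed for it. We will see in \cref{s:resummed} that the constant is nearly optimal for degenerate flavors with $\Gamma\ll m$.

The second region exists under the first condition in \cref{cond}. Set $\kappa=0$ in \cref{Mcal} and use $(m_L^2+d_L^2x^2)(m_R^2+d_R^2x^2)\ge(m_Lm_R+d_Ld_Rx^2)^2$. The matrix ${\cal M}$ is then positive if $\bar g(|\Re\eps|+|x\,\Im\eps|)<m_Lm_R+d_Ld_Rx^2$. This holds for all $x$ in the lens
\begin{equation}
\bar g\,|\Re\eps|+\frac{\bar g^2(\Im\eps)^2}{4d_Ld_R}<m_Lm_R .
\label{lens}
\end{equation}

For $\bar g<m_Lm_R$ the lens contains the physical point $\eps=1$, which can then be reached by the familiar method of conformal mapping \cite{Ciulli}. Set
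\begin{equation}
\eps(t)=\frac{m_Lm_R}{\bar g}\tanh\Big(\frac{2\vartheta}{\pi}\,{\rm artanh}\,t\Big),\qquad
\tan\vartheta=2\sqrt{\frac{d_Ld_R}{m_Lm_R}} .
\end{equation}
The image of the unit disc is bounded by two circular arcs, which meet the real axis at $\pm m_Lm_R/\bar g$ at an angle $\vartheta$. It lies inside the rhombus spanned by the four axis intercepts of the convex region \cref{lens}. The VIA series re-expanded in $t$ thus converges for $|t|<1$, and in particular at $\eps(t)=1$. The coefficient of $t^{2n}$ involves only $S_{(2)},\dots,S_{(2n)}$.

\subsection{Source term at second order for any wall width}
\label{s:second}

With one insertion, \cref{sol} gives $F_{(1)}=-G_0VF_0-F_0VG_0^\dagger$, where $F_{0,i}=\coth(\omega/2T)\,\Im G_i$ and $G_i=1/D_i$. A Fourier component $\e^{iqz}$ of $g$ carries the four-momentum $Q=(0,0,0,q)$. In the plasma frame it has momentum $\gamma q$ and energy
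\begin{equation}
\nu=-\gamma v_wq .
\end{equation}
The source is therefore
\begin{align}
S_{(2)}(z)&=2\,\Im\big[g^*(z)\,\chi(-i\partial_z)\,g(z)\big],\label{S2}\\
\chi(q)&=\int\frac{\dd^4k}{(2\pi)^4}\big[G_L(k+Q)F_{0,R}(k)+F_{0,L}(k+Q)G_R(k)^*\big].\nonumber
\end{align}
This is the memory integral of \cite{Riotto95,Lee} before any expansion of $g$. For real $q$ we have $\chi(-q)=\chi(q)^*$. The real constant $\chi(0)$ drops out of \cref{S2}, and we subtract it.

At finite $\Lambda$ the integral converges absolutely, since the $\vec k$-integral falls as $\omega^{-2}$, so we may evaluate it in the plasma frame. Write $c=\coth(\omega/2T)$ and $c'=\coth((\omega+\nu)/2T)$, and let $\tilde G_i$ be the advanced propagators. The integrand is
\begin{equation}
\frac1{2i}\big[c\,G_LG_R-c'\,\tilde G_L\tilde G_R+(c'-c)\,G_L\tilde G_R\big].
\end{equation}
The sum is regular for real $\omega$, so we can move the contour slightly upwards and then treat the terms separately. We close the first in the upper half plane and the second in the lower half plane. Only the poles of $c$ and $c'$ contribute.

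Without the cutoff, each term has a $\vec k$-integral of the form
\begin{equation}
\int\frac{\dd^3k}{(2\pi)^3}\frac{1}{((\vec k+\vec Q)^2+a^2)(\vec k^{\,2}+a'^2)}=B_q(a+a'),
\end{equation}
which is the Fourier transform of a product of two Yukawa potentials:
\begin{equation}
B_q(s)=\frac1{4\pi}\int_0^\infty\dd r\,\frac{\sin\gamma qr}{\gamma qr}\,\e^{-sr}
=\frac{\arctan(\gamma q/s)}{4\pi\gamma q}=\frac1{8\pi}\int_{-1}^1\frac{\dd y}{s+i\gamma qy}.
\label{B}
\end{equation}
With $\omega_n=2\pi nT$ and $n_B$ the Bose-Einstein distribution, we obtain
\begin{align}
\chi(q)={}&T\sum_{n\ge1}B_q\big(a_L(i\omega_n+\nu)+a_R(i\omega_n)\big)
+T\sum_{n\ge0}B_q\big(a_L(i\omega_n)+a_R(i\omega_n+\nu)\big)\nonumber\\
&+i\int_{\cal C}\frac{\dd\omega}{2\pi}\,\big[n_B(\omega)-n_B(\omega+\nu)\big]\,B_q\big(a_L(\omega+\nu)+a_R(-\omega)\big),
\label{chi}
\end{align}
where the value at $q=0$ is subtracted from each term of the sums. The contour ${\cal C}$ is a line $\Im\omega=y_0$ with $0<y_0<\Gamma_R$. The region $|k_\perp|>\Lambda$, which we have included, gives the same expression with $m_i^2\to m_i^2+\Lambda^2$. We check below that it vanishes for $\Lambda\to\infty$.

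We now continue to complex $q$. Define
\begin{equation}
\kappa_*=\frac{\bar\Gamma}{\gamma(1+v_w)}=(\Gamma_L+\Gamma_R)\sqrt{\frac{1-v_w}{1+v_w}},
\label{kstar}
\end{equation}
and choose $\gamma v_w\kappa_*<y_0<\bar\Gamma/2$. For $|\Im q|\le\kappa_*$ no pole of $n_B$ meets ${\cal C}$, and \cref{Rea} applies to all roots in \cref{chi}. The denominators in \cref{B} then satisfy
\begin{equation}
\Re(s+i\gamma qy)>\bar\Gamma-\gamma v_w\,\Im q-\gamma|\Im q|+2\omega_n ,
\label{den}
\end{equation}
where the last term is absent for the integral over ${\cal C}$. The right hand side is positive for $-\kappa_*\le\Im q<\kappa_*$.

On a strip $|\Im q|\le\kappa'<\kappa_*$ the integral in \cref{chi} is thus bounded by $C(1+|q|)$. For the sums, the identity $a-a'=(a^2-a'^2)/(a+a')$ and \cref{Rea} give $|a_i(i\omega_n+\nu)-a_i(i\omega_n)|\le C(1+|q|)^2$. By the last form of \cref{B}, the subtracted terms are then bounded by $C(1+|q|)^2/(1+n)^2$. These bounds are independent of the masses, and each $B_q$ tends to zero for large masses. The cutoff can therefore be removed by dominated convergence. Shifting the contour of the Fourier integral of $\chi(q)/(q^2+\kappa_*^2)^2$ gives
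\begin{equation}
\chi(-i\partial_z)g={\cal K}*(\kappa_*^2-\partial_z^2)^2g,\qquad|{\cal K}(z)|\le C\e^{-\kappa'|z|}.
\label{kernel}
\end{equation}
In particular $S_{(2)}$ is finite.

We conclude that $\chi$ is analytic for $-\kappa_*\le\Im q<\kappa_*$. In \cref{A:sing} we prove that it is singular at $q=i\kappa_*$. The derivative expansion of \cite{Postma} is the Taylor series of $\chi$, and \emph{its radius of convergence is exactly $\kappa_*$}.

This scale has a simple interpretation. Flavor coherence lasts for a time $1/\bar\Gamma$ in the plasma frame, during which the fastest quanta move a distance $\gamma(1+v_w)/\bar\Gamma$ in the wall frame. The criterion $L_w\gg v_w/\Gamma$ accounts for the motion of the wall, but not for that of the quanta. Related bounds on hydrodynamic gradient expansions are discussed in \cite{Gavassino}.

\subsection{Derivative expansion of the resummed source}
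\label{s:resummed}

We return to all orders in the mixing and assume \cref{cond}. Let $g(z)=f(\xi)$ with $\xi=z/L_w$. We take $f$ analytic near the real axis, with $|f(\xi')-f(\xi)|\le H$ for all real $\xi$ and complex $|\xi'-\xi|\le r_0$. A polynomial in $\tanh\xi$ qualifies for any $r_0<\pi/2$.

To define the derivative expansion at the point $z$, consider the profiles
\begin{equation}
g_\eta(z')=f\big(\xi+\eta(z'-z)\big),\qquad0\le\eta\le1/L_w .
\label{family}
\end{equation}
They interpolate between the frozen background and the actual wall. The Taylor coefficient $S^{[n]}(\xi)$ of $S(z)$ at $\eta=0$ collects all terms with $n$ derivatives, with the local mass matrix resummed. This is the expansion carried out through $n=2$ in \cite{Ning}.

All profiles in \cref{family} obey the bound \cref{K}. In \cref{A:der} we deduce that $|\partial_\eta^nS|/n!\le C\,n!\,\ell^n$ on the whole interval, with $\ell$ given below. Taylor's theorem then yields, for all $n\ge1$ and $L_w\ge\ell$,
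\begin{equation}
\Big|S(z)-\sum_{j<n}\frac{S^{[j]}(\xi)}{L_w^j}\Big|\le C\,n!\,\Big(\frac{\ell}{L_w}\Big)^n,
\qquad\ell=\frac{1+HK}{\kappa r_0},
\label{remainder}
\end{equation}
where $C$ is independent of $n$, $z$ and $L_w$. The choice $n=\lfloor L_w/\ell\rfloor$ leaves an error of at most $C'\sqrt{L_w/\ell}\;\e^{-L_w/\ell}$. For a common width, \cref{equal} gives
\begin{equation}
\ell\le\frac{2\gamma(1+v_w)}{r_0\Gamma}\Big(1+\frac{H}{\mu^2}+\frac{H}{\sqrt2\,\mu\Gamma}\Big).
\label{ell}
\end{equation}
For weak mixing and moderate velocities, $L_w\gg\ell$ reduces to the condition estimated in \cite{Postma,Ning}.

The leading term can be found without further expansion. For real $g$, complex conjugation gives $F(-p)=F(p)^*$ and thus $S=0$. Together with invariance under constant rephasing, this shows that $S^{[0]}=0$ and that $S^{[1]}$ is $\theta'$ times a function of $|g|$. This function can be read off from the profile $g=|g|\e^{iqz}$ with constant modulus, which couples $\phi_R(k)$ only to $\phi_L(k+Q)$. Inverting the $2\times2$ matrix gives
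\begin{equation}
F_{LR}=-\frac{g\,(D_RN_L+D_L^*N_R)}{|\Delta|^2},\qquad\Delta=D_L(k+Q)D_R(k)-|g|^2,
\end{equation}
with the left-handed quantities evaluated at $k+Q$. The exact source for this profile is
\begin{equation}
S=16|g|^2\Gamma_L\Gamma_R\int\frac{\dd^4k}{(2\pi)^4}\,\frac{\omega(\omega+\nu)\,[n_B(\omega)-n_B(\omega+\nu)]}{|\Delta|^2}.
\label{helix}
\end{equation}
The integrand has the sign of $\nu$ everywhere. For a general wall it follows that
\begin{equation}
S(z)=-16\gamma v_w\,|g|^2\,\partial_z\theta\;\Gamma_L\Gamma_R\int\frac{\dd^4k}{(2\pi)^4}\,\frac{\omega^2\,|n_B'(\omega)|}{\big|D_LD_R-|g|^2\big|^2}+{\cal O}(L_w^{-2}).
\label{first}
\end{equation}
At fixed splitting of the mass eigenvalues this is of order $\Gamma$, consistent with its absence at zeroth order in the bath coupling in \cite{Ning}.

\Cref{first} also tests the threshold \cref{disc}. Take equal masses and widths, and continue $|g|^2\to-y^2$, so that the denominator becomes $|D^2+y^2|^2$. It first vanishes for $y=2\Gamma m$, at $\vec k=0$ and $\omega=\pm m$. Just below this value the singular part of the $\omega$-integral is proportional to $1/[\vec k^{\,2}+m(2\Gamma m-y)/\Gamma]$, and the $\vec k$-integral produces a square root branch point. The radius of convergence of this coefficient thus lies between $2\Gamma\sqrt{m^2-\Gamma^2}$ and $2\Gamma m$.

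\subsection{Divergence for a kink profile}
\label{s:kink}

Consider the kink $b(\xi)=\frac12(1+\tanh\xi)$ and the mass
\begin{equation}
f=g_0\,b+2i\lambda\,b(1-b)=g_0\,b+i\lambda\,b',
\label{kink}
\end{equation}
with real non-zero $g_0$ and $\lambda$. It consists of a term linear and a term quadratic in the vev, with a relative phase.

Only the odd part of $\chi$ contributes to the integrated source, so we define
\begin{equation}
W(q)=\frac{\chi(q)-\chi(-q)}{2i\nu}=\sum_{n\ge0}W_{2n}q^{2n}.
\end{equation}
For real $q$ we have $W=\Im\chi/\nu$, which is positive by \cref{helix}. Since $\chi$ is singular at $i\kappa_*$ but regular at $-i\kappa_*$, the series again has radius $\kappa_*$.

Integrating \cref{S2} gives $\Sigma_{(2)}=4\gamma v_w\int\dd z\,(\Im g)\,W(-i\partial_z)\,\partial_z\Re g$. For the profile \cref{kink} this is
\begin{equation}
\Sigma_{(2)}=4\gamma v_w\,g_0\lambda\,L_w\int\frac{\dd q}{2\pi}\,W(q)\left(\frac{\pi qL_w/2}{\sinh(\pi qL_w/2)}\right)^2,
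\label{Sigma}
\end{equation}
which is valid, and non-zero, for every wall width. Inserting the Taylor series of $W$ and using $\int_{-\infty}^\infty\dd x\,x^{2n+2}/\sinh^2x=4^{-n}(2n+2)!\,\zeta(2n+2)$ gives the derivative expansion
\begin{equation}
\Sigma_{(2)}\sim\frac{4\gamma v_w\,g_0\lambda}{\pi^2}\sum_{n\ge0}W_{2n}\,\frac{(2n+2)!\,\zeta(2n+2)}{(\pi L_w)^{2n}} .
\label{series}
\end{equation}
The first term, $\Sigma_{\rm loc}=\frac43\gamma v_wg_0\lambda W_0$, is the usual local VIA result. Because $\limsup|W_{2n}|^{1/2n}=1/\kappa_*$, infinitely many terms are of size $(2n)!/(\pi\kappa_*L_w)^{2n}$, up to subexponential factors. \emph{The series diverges for every $L_w$.} The mechanism is known from linearized hydrodynamics \cite{Heller}: the profile has Fourier components beyond the radius of convergence of the kernel.

Resumming the insertions does not cure this. We use a potential theory argument of the kind known from the study of normal forms \cite{PM}. Let $c_n(\eps)=\int\dd\xi\,S^{[n]}(\xi;\eps)$. By \cref{A:der} these functions are analytic in the lens \cref{lens} and obey $|c_n|\le C^nn!$ on its compact subsets. The functions
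\begin{equation}
u_n(\eps)=\frac1n\ln\left|\frac{c_n(\eps)}{n!\,\eps^2}\right|
\end{equation}
are therefore subharmonic and locally bounded above, uniformly in $n$. By \cref{series}, $\limsup u_n(0)=-\ln(\pi\kappa_*)$ is finite.

Suppose that $u_n\to-\infty$ on a set of real $\eps$ of positive measure. By Egorov's theorem this happens uniformly on a compact subset $A$ of positive measure, and such a set has positive capacity. Take a slightly smaller lens containing $A$, on which $u_n\le U$. The two-constants theorem \cite{Ransford} states that
\begin{equation}
u_n(0)\le\varpi\max_Au_n+(1-\varpi)\,U,
\end{equation}
where $\varpi>0$ is the harmonic measure of $A$ seen from the origin. This would force $u_n(0)\to-\infty$, a contradiction.

Hence $\limsup(|c_n|/n!)^{1/n}>0$ for almost every real $\eps$ with $|\eps|\bar g<m_Lm_R$. For these values the derivative expansion of the fully resummed $\Sigma$ diverges for every $L_w$.

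\subsection{Degenerate flavors}
\label{s:deg}

Finally we take equal masses $m$ and equal widths $\Gamma$, where the source is resonant. Taking the imaginary part of $\chi$ in \cref{S2} directly gives
\begin{align}
W(q)&=\int\frac{\dd\omega}{2\pi}\,\frac{n_B(\omega)-n_B(\omega+\nu)}{\nu}\,X,\label{W}\\
X&=\Re\Big[B_q\big(a(\omega+\nu)+a(\omega)^*\big)-B_q\big(a(\omega+\nu)+a(\omega)\big)\Big]\nonumber\\
&=\frac1{2\pi}\int_0^\infty\dd r\,\frac{\sin\gamma qr}{\gamma qr}\;\Im\e^{-a(\omega+\nu)r}\;\Im\e^{-a(\omega)r}.\nonumber
\end{align}

\paragraph{Slow walls.} In the limit $v_w\to0$, write $a(\omega)=x-iy$. The function $\sin(qr)/qr$, which lies between $1-q^2r^2/6$ and $1$, is then averaged with the positive weight $\e^{-2xr}\sin^2yr$. This weight integrates to $y^2/(4x|a|^2)$. Differentiating twice with respect to $x$ gives
\begin{equation}
\langle r^2\rangle=\frac12\Big(\frac1{x^2}+\frac1{|a|^2}+\frac{4x^2}{|a|^4}\Big)\le\frac12\Big(\frac1{x^2}+\frac5{|a|^2}\Big).
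\end{equation}
With $t=x^2-\Gamma^2>0$, \cref{Di} implies $|a|^2=t+\Gamma^2\Omega^2/t$. Thus $\langle r^2\rangle\le1/(2\Gamma^2)$ whenever $5\Gamma^2(t+\Gamma^2)\le t^2+\Gamma^2\Omega^2$, which holds for all $t$ if $m\ge\frac72\Gamma$. In that case $1-q^2/(12\Gamma^2)\le W(q)/W_0\le1$. The mean of $q^2$ with the profile weight in \cref{Sigma} is $4/(5L_w^2)$, so
\begin{equation}
1-\frac1{15\,\Gamma^2L_w^2}\le\lim_{v_w\to0}\frac{\Sigma_{(2)}}{\Sigma_{\rm loc}}\le1 .
\label{slow}
\end{equation}
Although the series diverges, the error of its first term is below $7\%$ of that term already at $L_w=1/\Gamma$.

\paragraph{Vanishing width.} The local result grows as $1/\Gamma$. To find the true behavior we send $\Gamma\to0$ in \cref{Sigma} at fixed $L_w$ and $v_w$.

We first need a uniform bound. The two forms of $X$ give $|X|\le\min\big(1/(8\gamma|q|),\,1/(4\pi\Gamma)\big)$. For $|\omega|<m/2$ we also have $|\Im\e^{-a(\omega)r}|\le(2\Gamma|\omega|r/m)\,\e^{-mr/2}$, which cancels the pole of $n_B$. The regions $|\omega|<m/2$ and $|\omega+\nu|<m/2$ therefore contribute ${\cal O}(\Gamma)$ to \cref{W}, uniformly in $q$. On the remaining region the thermal weight has a bounded integral. Hence
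\begin{equation}
W(q)\le C\big[\Gamma+\min(1/\Gamma,1/|q|)\big].
\label{Wbound}
\end{equation}

Now let $q\to0$ with $\Gamma/q\to0$. For $|\omega|>m$ we have $a(\omega+\nu)+a(\omega)^*\simeq(2\Gamma+i\gamma v_wq)/v_\omega$, where $v_\omega=\sqrt{1-m^2/\omega^2}$. The real part of the corresponding arctangent in \cref{B} tends to $\frac\pi2\,{\rm sgn}\,q$ if $v_\omega>v_w$, and to zero if $v_\omega<v_w$. The other arctangent tends to zero, and so do both for $|\omega|<m$. As $v_\omega>v_w$ means $|\omega|>\gamma m$, dominated convergence gives
\begin{equation}
|q|\,W(q)\to\frac{n_B(\gamma m)}{8\pi\gamma}.
\end{equation}
This is the well-known non-analyticity of the zero-width thermal bubble due to Landau damping \cite{Weldon}.

By \cref{Wbound}, the regions $|q|<A\Gamma$ and $|q|>1/(AL_w)$ give a bounded contribution to \cref{Sigma} for any fixed $A$. Integrating over the range in between, and then taking $A$ large, we find
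\begin{equation}
\Sigma_{(2)}=\frac{v_w\,g_0\lambda\,L_w\,n_B(\gamma m)}{2\pi^2}\,\ln\frac1{\Gamma L_w}\;\big(1+o(1)\big),\qquad\Gamma\to0 .
\label{log}
\end{equation}
A finite wall width does remove the pole, as argued in \cite{Postma}, but a logarithm survives. It arises because $\delta m^2$ stays non-zero throughout the bubble, so that its Fourier transform grows as $1/q$. At fixed mixing the limit $\Gamma\to0$ leaves the domain \cref{disc}, so \cref{log} describes the second order coefficient and not the resummed source.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
\label{s:disc}

The two expansions in VIA behave in opposite ways. The expansion in mass insertions converges for $|\delta m^2|<2\sqrt{\Gamma_L\Gamma_R\Omega_L\Omega_R}$, however thin or fast the wall is, and under \cref{cond} it can be continued to any non-tachyonic mixing. The derivative expansion is only asymptotic, even after the insertions are resummed. Extending the calculation of \cite{Ning} to higher orders will therefore not converge in general, but by \cref{remainder} it can reach exponential accuracy for thick walls. For weak mixing the derivative expansion can be avoided altogether with \cref{chi}.

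The estimate $L_w\gg\max(\Gamma^{-1},m^{-1})$ of \cite{Postma} is replaced by more precise statements. For the kink, the large orders at second order in VIA are governed by $\pi\kappa_*L_w$, which contains neither the masses nor the temperature. Fast walls require a width larger by a factor $\gamma(1+v_w)$. For slow walls on resonance, \cref{slow} shows that the estimate is conservative for the integrated source. Off resonance the low orders may be much smaller than $\kappa_*$ suggests. For strong mixing, \cref{ell} gives a sufficient condition, which we do not claim to be optimal.

Our results are statements about the model of \cref{s:model}, with constant widths and equilibrium self-energies. They do not include vertex corrections or the chemical potentials that build up in the plasma, and these must be addressed before $\Sigma$ can be converted into a baryon asymmetry. The singularity at $i\kappa_*$ comes from very energetic modes, so its position would be sensitive to an energy dependence of the widths. We have not treated fermions, whose ultraviolet behavior is worse, nor the limit $\Gamma\to0$ of the resummed source at fixed $L_w$.

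%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Bounds on the Wightman functions}

\subsection{Momentum integral}
\label{A:UV}

We set $T=1$ and define $\rho=1+|E|+|k_\perp|$ and $p^2=E^2-k_\perp^2$. Let $w_\tau(z')=\e^{\tau|z'-z|}$, and let $\delta_i$ be a delta function at $z$ in flavor $i$. Then
\begin{equation}
F_{ij}(p;z,z)=\langle\Psi_i(\eps),\Psi_j(\eps^*)\rangle,\qquad\Psi_i(\eps)=N^{1/2}G(\eps)^\dagger\delta_i .
\label{gram}
\end{equation}
Let $\eps$ range over a compact set on which $\|w_\tau G^\dagger w_\tau^{-1}\|$ is bounded uniformly in $p$ for $0\le\tau\le\kappa$. This covers compact subsets of the disc with $\kappa=0$, compact subsets of the lens with small $\kappa>0$, and the point $\eps=1$ with the $\kappa$ of \cref{K}. We claim that
\begin{align}
\|w_\tau G^\dagger w_\tau^{-1}\|&\le C\rho^{-1},&\|w_\kappa G^\dagger\delta_i\|&\le C\rho^{-3/4},\nonumber\\
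\|N^{1/2}G^\dagger\|&\le C\rho^{-1/2},&\|\Psi_i\|&\le C\rho^{-1/4}.
\label{four}
\end{align}

Consider first $G_0$. The first bound is \cref{Gbound} for a single flavor. The same equation with linear $h$ gives $|D_i(k_z+i\tau)|\ge c\rho$ for $|\tau|\le\kappa$. Since $\Re D_i=k_z^2-p^2+{\cal O}(1)$, it follows that
\begin{equation}
|D_i(k_z+i\tau)|\ge c\,\big(\rho+|k_z^2-p^2|\big),\qquad N_i\le C(\rho+|k_z|)\le C'|D_i| .
\end{equation}
Rescaling $k_z$ by $\sqrt\rho$ shows that $\int\dd k_z\,(\rho+|k_z^2-p^2|)^{-j}\le C\rho^{1/2-j}$ for $j=1,2$, uniformly in $p^2$. The other three bounds for $G_0$ now follow from Plancherel's theorem and $\e^{\kappa|y|}\le\e^{\kappa y}+\e^{-\kappa y}$.

The bounds carry over to $G$ through the identities
\begin{equation}
G^\dagger=(1-\eps^*G^\dagger V)G_0^\dagger=G_0^\dagger(1-\eps^*VG^\dagger).
\end{equation}
This step only uses that $|\eps|\,\|w_\tau G^\dagger w_\tau^{-1}\|$ and $|\eps|/\rho$ are bounded. Therefore \cref{four} also holds on the growing disc $|\eps|\le c_0\rho$, on which the Dyson series converges if $c_0$ is small.

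On that disc $F_{LR}$ is analytic, odd in $\eps$, and bounded by $C\rho^{-1/2}$. For $|\eps|\le c_0\rho/2$, Cauchy's inequality gives
\begin{equation}
\big|F_{LR}-\eps F_{(1),LR}\big|\le C\,|\eps|^3\rho^{-7/2},
\label{UV}
\end{equation}
and likewise for $F_{RL}$. This is integrable over $\dd^3p$. The remaining values of $p$ form a bounded set, on which \cref{four} applies directly. The constants involve the profile only through $\bar g$.

\subsection{Derivatives with respect to the wall width}
\label{A:der}

For the profiles \cref{family} let $V_j=\partial_\eta^jV/j!$. Cauchy's inequality gives $\|V_j(z')\|\le H(|z'-z|/r_0)^j$ for $j\ge1$. Repeated differentiation of the inverse gives
\begin{equation}
\frac{\partial_\eta^n\Psi_i}{n!}=\sum_{r=1}^n(-\eps^*)^r\!\!\sum_{\substack{j_1+\dots+j_r=n\\ j_l\ge1}}\!\!
N^{1/2}G^\dagger V_{j_1}G^\dagger\cdots V_{j_r}G^\dagger\delta_i .
\end{equation}
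We read each term from right to left. The vector $G^\dagger\delta_i$ has decay rate $\kappa$. We let each factor $V_j$ use up a part $j\kappa/n$ of this rate, at the cost
\begin{equation}
\|w_{\tau-j\kappa/n}V_jw_\tau^{-1}\|\le\frac{H}{r_0^j}\,\sup_{y>0}y^j\e^{-j\kappa y/n}=H\Big(\frac{n}{\e\kappa r_0}\Big)^j .
\end{equation}
The propagators in between preserve the rate, and the last factor $N^{1/2}G^\dagger$ acts at rate zero. The same estimates applied to difference quotients justify the differentiation.

Let $K_\eps$ bound $|\eps|\,\|w_\tau G^\dagger w_\tau^{-1}\|$. There are $\binom{n-1}{r-1}$ terms with $r$ factors, and $(n/\e)^n\le n!$. With \cref{four} we get
\begin{equation}
\frac{\|\partial_\eta^n\Psi_i\|}{n!}\le C\,|\eps|\,\rho^{-5/4}\,H\,(1+HK_\eps)^{n-1}\,\frac{n!}{(\kappa r_0)^n}.
\label{dPsi}
\end{equation}
We can take $K_\eps=K$ at $\eps=1$, and also on $|\eps|\le c_0\rho$ after decreasing $c_0$. The Leibniz rule in \cref{gram}, with $\sum_jj!(n-j)!\le3\,n!$, gives $|\partial_\eta^nF_{ij}|/n!\le C\rho^{-1/2}n!\,\ell^n$. Repeating the step that led to \cref{UV} and integrating over $p$, we obtain
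\begin{equation}
\frac1{n!}\,\big|\partial_\eta^n(S-S_{(2)})\big|\le C\,n!\,\ell^n .
\end{equation}

For $S_{(2)}$ we use \cref{kernel}. The condition $d_L^2>0$ implies $\kappa<\gamma(1-v_w)\Gamma_L<\kappa_*$, so we can choose $\kappa'>\kappa$. The kernel acts on at most four $y$-derivatives of $y^nf^{(n)}(\xi+\eta y)/n!$, where $y=z'-z$. For $\eta\le1/\ell$ the result is at most $CHn^4\,n!/(\kappa'r_0)^n\le C'n!\,\ell^n$. This completes the proof of \cref{remainder}.

At $\eta=0$ only the derivatives of $f$ at $\xi$ enter. We may then replace $H$ by the maximum of $|f(\xi')-f(\xi)|$ on the disc around this one point, which for the kink is ${\cal O}(\e^{-2|\xi|})$. For $n\ge1$ all the bounds above contain at least one factor $H$. On compact subsets of the lens they give $|S^{[n]}(\xi;\eps)|\le C^nn!\,\e^{-2|\xi|}$, as needed in \cref{s:kink}.

\section{Singularity of the kernel}
\label{A:sing}

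Let $q_*=i\kappa_*$. Because \cref{den} is a strict inequality, the sums in \cref{chi} are analytic at $q_*$. In the integral we write $B_q(s)=[\ln(s+i\gamma q)-\ln(s-i\gamma q)]/(8\pi i\gamma q)$. The second logarithm is regular at $q_*$. It remains to show that
\begin{equation}
J(q)=\int_{\cal C}\frac{\dd\omega}{2\pi iT}\,\big[n_B(\omega)-n_B(\omega+\nu)\big]\ln(s+i\gamma q),\qquad s=a_L(\omega+\nu)+a_R(-\omega),
\end{equation}
is not analytic there.

Define $t=\bar\Gamma+i\gamma(1+v_w)q$, which vanishes at $q_*$, and $\tau_L=\Gamma_L-i(\omega+\nu)$, $\tau_R=\Gamma_R+i\omega$. On both tails of ${\cal C}$ we have $a_i=\tau_i(1+\Omega_i^2/\tau_i^2)^{1/2}$, so that
\begin{equation}
s+i\gamma q=t+\frac{\Omega_L^2}{2\tau_L}+\frac{\Omega_R^2}{2\tau_R}+{\cal O}(\omega^{-3})
\end{equation}
is analytic in $1/\omega$ and $q$. For small $t$ this function has one or two zeros $\hat\omega_a$ near infinity:
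\begin{equation}
\hat\omega_1\simeq-i\,\frac{\Omega_L^2-\Omega_R^2}{2t}\quad(\Omega_L\ne\Omega_R),\qquad
\hat\omega_{1,2}\simeq\mp i\,\Omega\sqrt{\frac{\gamma\kappa_*}{2t}}\quad(\Omega_L=\Omega_R=\Omega).
\label{roots}
\end{equation}
On any bounded part of ${\cal C}$ it stays away from zero for $q$ close enough to $q_*$, by \cref{Rea}. The Weierstrass preparation theorem in the variable $1/\omega$ then gives, on ${\cal C}$,
\begin{equation}
s+i\gamma q=U(\omega,q)\;t\,\prod_a\frac{\omega-\hat\omega_a}{\omega-\omega_a^0}.
\end{equation}
Here $\omega_a^0$ is a fixed point on the same side of ${\cal C}$ as $\hat\omega_a$ is for $t>0$, and $\ln U$ is bounded and analytic in $q$ in a full neighborhood of $q_*$.

We evaluate $J$ for small $t>0$. The factor $U$ gives an analytic contribution. Since $\int_{\cal C}\dd\omega\,[n_B(\omega)-n_B(\omega+\nu)]=-\nu$, the factor $t$ gives $\alpha\ln t$, with $\alpha=i\nu/(2\pi T)$. For each remaining factor we close the contour on the side opposite to $\hat\omega_a$. The exponential of the sum over the poles of $n_B$ is Euler's product for a ratio of gamma functions $\Gamma_E$. The result is
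\begin{equation}
\e^{J}=A(q)\,t^\alpha\prod_a\frac{\Gamma_E(x_a+\alpha)}{\Gamma_E(x_a)},\qquad
x_a=\begin{cases}1+i\hat\omega_a/(2\pi T),&\hat\omega_a\text{ below }{\cal C},\\[1mm]
-i(\hat\omega_a+\nu)/(2\pi T),&\hat\omega_a\text{ above }{\cal C},\end{cases}
\label{eJ}
\end{equation}
with $A$ analytic and non-zero near $q_*$.

If $J$ were analytic at $q_*$, no continuation of the right hand side around $t=0$ could have zeros near $q_*$. But by \cref{roots}, $x_1$ has a simple pole in $t$ or in $\sqrt t$. It therefore takes every large negative integer value, at points that accumulate at $q_*$. Since $\alpha(q_*)=\gamma v_w\kappa_*/(2\pi T)$ lies strictly between $0$ and $1$, the factor with $a=1$ vanishes at these points. This settles the case $\Omega_L\ne\Omega_R$.

For $\Omega_L=\Omega_R$ we must exclude that the second factor has poles at the same points. The two zeros are now exchanged by $\tau_L\leftrightarrow\tau_R$, which gives $x_1-x_2=1+(\Gamma_L-\Gamma_R)/(2\pi T)$. A cancellation would require $\alpha$ to differ from this constant by an integer. As $\alpha$ is proportional to $q$, this happens for at most one $q$ near $q_*$. Infinitely many zeros remain, and $\chi$ is singular at $q_*$ in both cases.

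%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
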